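\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dmp}{\langle a,b,c:x,y,z\rangle_{\det}}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{A determinant Massey product from three monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Flynn-Connolly, Moreno-Fern\'andez and Muro: there is a finite-dimensional dg algebra with divided powers over $\F$ which is associatively formal but not commutatively formal. A determinant Massey product detects this, and shows that the map from Harrison to Hochschild cohomology has a kernel. We obtain the example from a noncommutative algebra defined by three cubic monomials. Its associative formality consists of two quotient maps, and its determinant Massey product is the sum of the three monomials.
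\end{abstract}

\section{Introduction}

A commutative dg algebra can be formal in two senses, according to whether the quasi-isomorphisms joining it to its cohomology pass through commutative or merely associative dg algebras. In characteristic zero the two senses agree. This was proved by Saleh \cite{Saleh}, using Barr's theorem that Harrison cohomology injects into Hochschild cohomology \cite{Barr}. Campos, Petersen, Robert-Nicoud and Wierstra extended it to arbitrary quasi-isomorphism types \cite{CPRW}. In positive characteristic, Barr showed that the injectivity can fail, and Flynn-Connolly \cite{FC} used Frobenius operations to show that the theorem of \cite{CPRW} fails too.

\smallskip

Divided powers force the Frobenius map to vanish in positive degrees, so a counterexample with divided powers needs another invariant. Flynn-Connolly, Moreno-Fern\'andez and Muro \cite{FMM} found one, the \emph{determinant Massey product}. Their main result \cite[Props.~4.1 and 4.2]{FMM} is an algebra with divided powers over $\F$ on which this product separates the two kinds of formality, as well as the two cohomology theories. They give the algebra by its multiplication table, compute an operation $m_3$ by homotopy transfer, and list the values of a Hochschild cochain $\varphi$. To complete that argument one must check $\delta\varphi=m_3$ on all triples of generators, and then pass from $[m_3]=0$ to formality by means of $A_\infty$-structures.

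\smallskip

We prove their result in full (Theorem~\ref{thm:main}) without computing $m_3$, solving a coboundary equation, or using $A_\infty$-structures. The starting point is a noncommutative algebra $E$ whose only non-zero cubic monomials are
\[
xbc=yca=zab.
\]
It has two central ideals $M\subset J$. The first is generated by the commutators, and the second by the commutators and three $2\times2$ minors. The example is the two-term complex $J\to E/M$. Exchanging the two ideals does not change the associative quasi-isomorphism type, and it produces $M\to E/J$, which has zero differential.

\smallskip

This exchange is a simple case of the butterflies of Noohi \cite{Noohi}, adapted to algebras by Aldrovandi \cite{Ald}; see \cite{BM} for the link between such complexes and Hochschild cohomology. The invariant, the two cancellations in Sections~\ref{sec:det} and~\ref{sec:universal}, the cohomology ring of the example and the formula for its divided powers all come from \cite{FMM}, and we reprove what we use. What is new is the algebra $E$ and the derivation of the theorem from it. Remark~\ref{rmk:compare} recovers the original example and its cochain $\varphi$ in the same way.

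\subsubsection*{Structure of the article}

Section~\ref{sec:det} recalls the determinant Massey product, and Section~\ref{sec:universal} relates it to Harrison cohomology. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:further}, which is not needed for it, gives short proofs of two further results of \cite{FMM}: the rational example and the cocycle property in higher arity.

\subsubsection*{Notation and conventions}

Algebras are unital and, except in Section~\ref{sec:higher}, defined over a field. Differentials have degree $+1$, and cdga stands for graded-commutative dg algebra. Over $\F$ we do not require odd elements of a cdga to square to zero, although in our example they do. An algebra is \emph{formal} in a given category if a zig-zag of quasi-isomorphisms in that category joins it to an algebra with zero differential. Divided powers $\gamma_n$ are defined on elements of positive even degree, and satisfy the usual axioms together with $d\gamma_n(u)=\gamma_{n-1}(u)\,du$. We often use one letter for a cocycle and its class.

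\section{Determinant Massey products in degree two}
\label{sec:det}

We only need the product for classes of degree $2$. Let $C$ be a cdga with cohomology $H$.

\begin{definition}[{\cite[Def.~2.1]{FMM}}]
Let $a,b,c,x,y,z\in H^2$ satisfy $yc=zb$, $za=xc$ and $xb=ya$. A \emph{defining system} consists of cocycles representing these six classes and elements $\zeta_a,\zeta_b,\zeta_c\in C^3$ with
\[
d\zeta_a=yc-zb,\qquad d\zeta_b=za-xc,\qquad d\zeta_c=xb-ya.
\]
By commutativity, $U=a\zeta_a+b\zeta_b+c\zeta_c$ is a cocycle. The \emph{determinant Massey product} $\dmp\subseteq H^5$ is the set of the classes $[U]$ of all defining systems.
\end{definition}

Our $\zeta_b$ is the negative of the one in \cite{FMM}. This makes the definition invariant under the \emph{rotation}
\[
a\mapsto b\mapsto c\mapsto a,\qquad x\mapsto y\mapsto z\mapsto x.
\]

\begin{proposition}
\label{prop:coset}
The set $\dmp$ is a coset of $aH^3+bH^3+cH^3$.
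\end{proposition}

\begin{proof}
For fixed representatives we obtain such a coset, since each $\zeta$ can be changed by exactly the cocycles of degree $3$. If $a$ is replaced by $a+dl$, use $(\zeta_a,\ \zeta_b+zl,\ \zeta_c-yl)$; then $U$ changes by $(dl)\zeta_a-l(yc-zb)=d(l\zeta_a)$. If $x$ is replaced by $x+dl$, use $(\zeta_a,\ \zeta_b-lc,\ \zeta_c+lb)$; then $U$ does not change. By rotation, the coset is independent of all six representatives.
\end{proof}

\begin{corollary}
\label{cor:formal}
If $C$ is formal as a cdga, then $0\in\dmp$.
\end{corollary}

\begin{proof}
A quasi-isomorphism of cdgas preserves defining systems and identifies the subgroups $aH^3+bH^3+cH^3$, so it identifies the cosets. When the differential is zero, we may take $\zeta_a=\zeta_b=\zeta_c=0$.
\end{proof}

\section{Connection to the universal Massey product}
\label{sec:universal}

In this section the ground field is $\F$. Choose a graded linear map $f_1\colon H\to C$ selecting cocycle representatives, and a bilinear map $f_2\colon H\times H\to C$ of degree $-1$ with $df_2(u,v)=f_1(u)f_1(v)+f_1(uv)$. Put
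\begin{equation}
\label{eq:m3}
m_3(u,v,t)=\bigl[f_1(u)f_2(v,t)+f_2(uv,t)+f_2(u,vt)+f_2(u,v)f_1(t)\bigr]\in H.
\end{equation}
We use one standard fact, valid for every associative dg algebra \cite[\S5]{BKS}: $m_3$ is a Hochschild cocycle, and its class in $\Hoch^{3,-1}(H,H)$ is independent of the choices and invariant under quasi-isomorphisms. In particular, this class is zero if $C$ is associatively formal.

The Harrison complex consists of the Hochschild cochains that vanish on shuffles. Its $2$-cochains are the symmetric ones. As $C$ is commutative, we can and do choose $f_2$ symmetric. Then $m_3$ is a Harrison cocycle, because in each of
\[
m_3(u,v,t)+m_3(v,u,t)+m_3(v,t,u),\qquad m_3(u,v,t)+m_3(u,t,v)+m_3(t,u,v)
\]
the terms cancel in pairs. Its class $[m_3]\in\Harr^{3,-1}(H,H)$ is the \emph{universal Massey product}. What follows holds for any $f_1$ and any symmetric $f_2$, including those given by homotopy transfer.

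\begin{proposition}
\label{prop:harrison}
Suppose that $\dmp$ is defined. Every Harrison cocycle $m$ in the Harrison class $[m_3]$ satisfies
\[
m(a,y,c)+m(a,z,b)+m(b,x,c)\in\dmp.
\]
\end{proposition}

\begin{proof}
Write $m=m_3+\delta\psi$ with $\psi$ symmetric. Replacing $f_2$ by $f_2+f_1\psi$ turns $m_3$ into $m$, so we may assume $m=m_3$. Expand the sum using \eqref{eq:m3}. The six middle terms cancel, since
\[
f_2(ay,c)=f_2(bx,c),\qquad f_2(a,yc)=f_2(a,zb),\qquad f_2(az,b)=f_2(b,xc).
\]
The remaining terms form the cocycle $U$ of the defining system given by $f_1$ and
\[
\zeta_a=f_2(y,c)+f_2(z,b),\qquad \zeta_b=f_2(a,z)+f_2(x,c),\qquad \zeta_c=f_2(b,x)+f_2(a,y).\qedhere
\]
\end{proof}

\section{Two kinds of formality in characteristic two}
\label{sec:main}

The following statement combines Propositions 4.1 and 4.2 of \cite{FMM}.

\begin{theorem}
\label{thm:main}
There is a finite-dimensional cdga $A$ with divided powers over $\F$, with cohomology $H$, such that:
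\begin{enumerate}
\item $A$ is formal as an associative dg algebra.
\item For certain $a,b,c,x,y,z\in H^2$, the product $\dmp$ consists of one non-zero class. Hence $A$ is formal neither as a cdga nor as a dg algebra with divided powers.
\item The class $[m_3]$ is a non-zero element of the kernel of $\Harr^{3,-1}(H,H)\to\Hoch^{3,-1}(H,H)$, and
\[
\dmp=\bigl\{[m_3](a,y,c)+[m_3](a,z,b)+[m_3](b,x,c)\bigr\},
\]
where the sum may be evaluated on any Harrison representative.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The algebra $E$.} Start with $\F[x,y,z]\langle a,b,c\rangle$, where $x,y,z$ are central, $a,b,c$ do not commute, and all six have degree $2$. Divide by the ideal spanned by the monomials that are not factors of any of
\[
xbc,\qquad yca,\qquad zab.
\]
These three monomials are now annihilated by every generator, so their differences span an ideal. Divide by it too, and call their common value $w$. The result is an associative algebra $E$, on which the rotation acts, with basis
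\[
1;\qquad a,b,c,x,y,z;\qquad bc,\ ca,\ ab,\ \ yc,\ zb,\ \ za,\ xc,\ \ xb,\ ya;\qquad w.
\]
Put $q_a=yc+zb$, $q_b=za+xc$, $q_c=xb+ya$, and
\[
M=\F\{bc,ca,ab,w\},\qquad J=M\oplus\F\{q_a,q_b,q_c\}.
\]
Both subspaces lie between $E^6=\F w$ and $E^{\geq4}$, so they are ideals and $J^2=0$. The quotient $E/M$ is commutative. Multiplication by $a$, $b$ or $c$ on either side annihilates $M$. Moreover,
\begin{equation}
\label{eq:key}
aq_a=zab=w=yca=q_aa,\qquad bq_a=q_ab=cq_a=q_ac=0.
\end{equation}
The last four products vanish because a non-zero cubic monomial containing $y$ or $z$ must contain $a$. By rotation, $J$ is central.

\smallskip

\emph{The algebra $A$, and part (1).} Let $\varepsilon J$ and $\eta M$ be copies of the $E$-bimodules $J$ and $M$ with degrees lowered by one. Form the square-zero extension
\[
B=E\oplus\varepsilon J\oplus\eta M,\qquad dE=0,\quad d(\varepsilon j)=j,\quad d(\eta m)=m,
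\]
in which any two odd elements have product zero. Since $J^2=0$, the Leibniz rule holds, and the acyclic subcomplexes $M\oplus\eta M$ and $J\oplus\varepsilon J$ are ideals. Dividing by each of them gives quasi-isomorphisms of associative dg algebras
\[
A:=E/M\oplus\varepsilon J\ \xleftarrow{\ \sim\ }\ B\ \xrightarrow{\ \sim\ }\ E/J\oplus\eta M.
\]
The algebra $A$ is commutative because $E/M$ is commutative and $J$ is central. The algebra on the right has zero differential because $M\subset J$. This proves (1).

\smallskip

\emph{Divided powers.} The six generators form a basis $g_1,\dots,g_6$ of $A^2$, and $g_i^2=0$. Set $\gamma_2(\sum_i\lambda_ig_i)=\sum_{i<j}\lambda_i\lambda_jg_ig_j$. For $u,v\in A^2$ we have
\[
\gamma_2(u+v)=\gamma_2(u)+uv+\gamma_2(v),\quad \gamma_2(\lambda u)=\lambda^2\gamma_2(u),\quad u^2=0=2\gamma_2(u),\quad d\gamma_2(u)=0=u\,du.
\]
All other values of $\gamma_n$ with $n\geq2$, and all other non-trivial instances of the axioms, lie in $A^{\geq6}=0$.

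\smallskip

\emph{Part (2).} The odd cohomology of $A$ is $\varepsilon M$, so $aH^3+bH^3+cH^3=0$. The elements $\varepsilon q_a,\varepsilon q_b,\varepsilon q_c$ give a defining system. By \eqref{eq:key} and rotation, its cocycle is
\[
U=\varepsilon(aq_a+bq_b+cq_c)=3\,\varepsilon w=\varepsilon w,
\]
a non-zero element of $\varepsilon M$. Thus $\dmp=\{\varepsilon w\}$ by Proposition~\ref{prop:coset}, and $A$ is not formal as a cdga by Corollary~\ref{cor:formal}. A fortiori, it is not formal as a dg algebra with divided powers.

\smallskip

\emph{Part (3).} The Hochschild class of $m_3$ is zero by (1). The displayed formula follows from (2) and Proposition~\ref{prop:harrison}. As its value is non-zero, the zero cochain does not represent the Harrison class $[m_3]$.
\end{proof}

\begin{remark}
The role of the characteristic is visible in \eqref{eq:key}. Over an arbitrary field, the minor $q_a=yc-zb$ satisfies $aq_a=-w$ and $q_aa=w$, so it is central exactly when $2=0$.
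\end{remark}

\begin{remark}
\label{rmk:compare}
Our $A$ has dimension $20$, while the algebra of \cite{FMM} has dimension $16$. The extra four dimensions allow the rotational symmetry. To obtain the smaller algebra, replace $xbc$ by $xcb$ in the definition of $E$, and $bc$ by $cb$ in that of $M$. Equation~\eqref{eq:key} still holds. Every generator now annihilates $q_b$ and $q_c$, so we may set them equal to zero. The same proof applies, with $U=\varepsilon(aq_a)=\varepsilon w$. The resulting $A$ is the algebra of \cite[Prop.~4.1]{FMM}, whose elements $r,u_1,u_2,u_3$ are $\varepsilon q_a,\varepsilon(cb),\varepsilon(ca),\varepsilon(ab)$. The six values of the cochain $\varphi$ listed there are, after applying $\varepsilon$, the products
\[
a\cdot b,\qquad c\cdot a,\qquad c\cdot b,\qquad c\cdot xb,\qquad yc\cdot a,\qquad xc\cdot b
\]
in this version of $E$.
\end{remark}

\section{Two further results}
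\label{sec:further}

\subsection{A rational space with Koszul cohomology}

A coformal, non-formal space with Koszul cohomology appears in \cite[Ex.~2.17]{BB}, where ordinary Massey products detect the non-formality. The next example is \cite[Prop.~4.5]{FMM}, whose computational details are deferred in that paper. We deduce it from the following classical facts.
\begin{itemize}
\item The $2\times2$ minors of a generic $2\times n$ matrix generate a prime ideal of grade $n-1$ \cite{BV}, and are a Gr\"obner basis of it \cite{Stu}. For $n=3$, their module of syzygies is free on the two rows of the matrix (Hilbert--Burch, \cite[\S20.4]{Eis}).
\item The Koszul homology of $m$ polynomials generating an ideal of grade $g$ vanishes above degree $m-g$ \cite[Ch.~17]{Eis}.
\item A commutative algebra defined by a Gr\"obner basis of quadrics is Koszul \cite{CDR}.
\end{itemize}

\begin{proposition}
Let $K=\Q[a,b,c,x,y,z]\otimes\Lambda(r,s,t)$, with $a,\dots,z$ of degree $2$, with $r,s,t$ of degree $3$, and with
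\[
dr=yc-zb,\qquad ds=za-xc,\qquad dt=xb-ya.
\]
The realization of $K$ is a simply-connected rational space of finite type which is coformal and not formal. Its cohomology ring is Koszul, and every ordinary Massey product that is defined in it contains zero.
\end{proposition}

\begin{proof}
The algebra $K$ is a simply-connected minimal Sullivan algebra of finite type with quadratic differential, so the space is coformal. Let $K_i$ be the part of length $i$ in $r,s,t$. Then $K_\bullet$ is the Koszul complex of the three minors. Hence $H_2=H_3=0$, and the cycles in $K_1$ are free on $e_1=ar+bs+ct$ and $e_2=xr+ys+zt$. The boundaries in $K_1$ are generated by
\[
d(st)=ae_2-xe_1,\qquad d(tr)=be_2-ye_1,\qquad d(rs)=ce_2-ze_1.
\]
Let $D$ be the ordinary polynomial ring on $a,b,c,x,y,z,e_1,e_2$ modulo the $2\times2$ minors of $\left(\begin{smallmatrix}a&b&c&e_1\\x&y&z&e_2\end{smallmatrix}\right)$, graded by the degree in $e_1,e_2$. We have shown that $H^*(K)=D/D_{\geq2}$, with even part $D_0$ and odd part $D_1$. The minors are homogeneous for this grading, and $e_1^2,e_1e_2,e_2^2$ generate everything of degree at least $2$. So these nine quadrics are a Gr\"obner basis, and $H^*(K)$ is Koszul. Since $H^3(K)=0$, we have $\dmp=\{e_1\}\neq\{0\}$, and $K$ is not formal by Corollary~\ref{cor:formal}.

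Finally, let $(v_{ij})$ be a defining system for $\langle u_1,\dots,u_n\rangle$, where $n\geq3$. Thus $v_{ii}$ represents $u_i$ and $dv_{ij}=\sum_k\pm v_{ik}v_{k+1,j}$. If some $u_m$ is zero, replacing every $v_{ij}$ with $i\leq m\leq j$ by zero gives a defining system with zero cocycle. Otherwise, the equations $u_iu_{i+1}=0$ force every $u_i$ to be odd, because $D$ is a domain. We can then choose $v_{ii}\in K_1$ and $v_{i,i+1}\in K_3$, and take all other $v_{ij}$ to be zero. As $K_{\geq4}=0$, this is again a defining system with zero cocycle.
\end{proof}

\subsection{Products of higher arity}
\label{sec:higher}

Let $C$ be a cdga over a commutative ring, and let $n\geq3$. Let $a_1,\dots,a_n,x_1,\dots,x_n$ be cocycles such that $|x_k|-|a_k|$ is even and independent of $k$. A defining system in the sense of \cite[Def.~5.1]{FMM} consists of homogeneous elements $\zeta_S$, for $S\subset[n]=\{1,\dots,n\}$ with $2\leq|S|<n$. They satisfy $d\zeta_{\{k,l\}}=x_ka_l-a_kx_l$ for $k<l$, and $d\zeta_S=U_S$ for $|S|\geq3$, where
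\[
U_S=\sum_{k\in S}(-1)^{\pos_S(k)+1+|a_k|\sum_{l\in S,\,l>k}|a_l|}\ \zeta_{S\setminus\{k\}}\,a_k
\]
and $\pos_S(k)$ is the position of $k$ in $S$. The next result is \cite[Thm.~5.3]{FMM}. As for the Koszul complex, auxiliary variables absorb the signs.

\begin{proposition}
The element $U_{[n]}$ is a cocycle.
\end{proposition}

\begin{proof}
Adjoin to $C$ variables $\theta_1,\dots,\theta_n$ that commute with $C$ and with $d$, without signs, and satisfy $\theta_k^2=0$ and $\theta_l\theta_k=-(-1)^{|a_k||a_l|}\theta_k\theta_l$. The increasing products $\theta_S$ are a basis over $C$, and $\alpha=\sum_ka_k\theta_k$ satisfies $\alpha^2=0$. Put $Z_1=\sum_kx_k\theta_k$ and $Z_m=\sum_{|S|=m}\zeta_S\theta_S$ for $2\leq m<n$. Reordering the variables gives
\[
Z_1\alpha=\sum_{k<l}(x_ka_l-a_kx_l)\theta_k\theta_l,\qquad
Z_{m-1}\alpha=(-1)^{m+1}\sum_{|S|=m}U_S\theta_S\quad(3\leq m\leq n).
\]
So $dZ_m=\pm Z_{m-1}\alpha$ for $2\leq m<n$, and $(dU_{[n]})\theta_{[n]}=\pm(dZ_{n-1})\alpha=\pm Z_{n-2}\alpha^2=0$.
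\end{proof}

\end{document}
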